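\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\qed}{\hfill \rule{.5em}{1em}\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\C}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\PGL}{{\rm PGL}}

\begin{document}

\title{The Euler Series in Complexity Two\\ and on Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This paper asks how far the action of an algebraic torus can force the Euler
series of a projective variety to be rational. We extend the known product
formula to actions with infinitely many invariant subvarieties. We then show
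that rationality fails for Grassmannians.

Let $X$ be a complex projective variety and let $C\subset H_{2p}(X,\Z)$ be the
monoid of classes of effective $p$-cycles. Write ${\cal C}_\lambda$ for the
variety of effective cycles of class $\lambda$. The Euler series, also called the
Euler--Chow series, is
$$
E_p(X)=\sum_{\lambda\in C}\chi({\cal C}_\lambda)\,e_\lambda\ \in\ \Z[[C]],
\qquad e_\lambda e_\mu=e_{\lambda+\mu}.
$$
Lawson and Yau \cite{LY} computed it for $\PP^n$ and $\PP^n\times\PP^m$.
Elizondo \cite[Theorem 2.1]{E} proved that if a torus $T$ acts linearly on $X$
with only finitely many invariant $p$-dimensional subvarieties
$V_1,\dots,V_N$, then
\begin{equation}\label{old}
E_p(X)=\prod_{i=1}^N\frac1{1-e_{[V_i]}}.
\end{equation}
This settles the toric case, where the {\em complexity} (the codimension of a
general orbit) is zero. Elizondo and Lima-Filho \cite{EL} found formulas for
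split projective bundles and for $\C^*$-actions with two fixed components. They
computed the series, all rational, of the Grassmannian $G(2,4)$ and of the flag
manifold of $\C^3$, and asked about other flag varieties. The problem for
$G(k,n)$ was taken up again by Elizondo, Fink and Garay L\'opez \cite{EFG}.
For divisors, a finitely generated Cox ring gives a rational series, while the
blow-up of $\PP^2$ at nine very general points gives an irrational \cite{KKT} and
even transcendental \cite{CEY} one.

Our results are as follows. Let $X_{<p}$ be the closed set of points whose orbit
has dimension less than $p$. The hypothesis of (\ref{old}) implies
$\dim X_{<p}\le p$. Theorem~\ref{main} gives a formula for $E_p(X)$ whenever
$\dim X_{<p}\le p+1$. From it we obtain Theorem~\ref{two}:
\begin{quote}\em
If $X$ is normal, has a finitely generated Cox ring, and carries a torus action
of complexity at most two, then $E_p(X)$ is rational for every $p$.
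\end{quote}
The example of nine points shows that the condition on the Cox ring cannot be
dropped. For smooth $X$ we replace it by a necessary and sufficient one. The
bounds $p+1$ and two are both optimal: in section four we exhibit a smooth Fano
threefold whose series $E_1$ is transcendental.

One would most like to extend (\ref{old}) from toric varieties to all spherical
varieties, or at least to Grassmannians. Theorem~\ref{main} does give the
rationality of $E_p(G(k,n))$ for $p\le5$. However, Theorem~\ref{grass} shows that
the extension is false:
\begin{quote}\em
There is an integer $p_0$ such that, for every $p\ge p_0$, the series
$E_p(G(k,n))$ is transcendental whenever $\min(k,n-k)\ge2$ and
$\max(k,n-k)\ge p-2$.
\end{quote}
Thus, for each large $p$, only finitely many Grassmannians other than projective
spaces can have a rational $E_p$. Transcendence also holds for the complete flag
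manifold of $\C^n$ when $n\ge p\ge p_0$. We do not compute $p_0$, and the range
$6\le p<p_0$ remains open.

The reduction to invariant cycles comes from \cite{LY,E}. Detecting
irrationality on the faces of a cone is an idea of \cite{KKT,CEY}. The relation
between $G(2,n)$ and the moduli space $M_{0,n}$ is that of Kapranov \cite{K},
and was brought to this problem in \cite{EL,EFG}. Castravet and Tevelev
\cite{CT} found blown-up planes in the fibres of products of forgetful maps of
$\overline M_{0,n}$, and Proposition~\ref{wild} uses a variant of their idea.

\section{The Euler Series}

Subvarieties are irreducible and closed. We write $\chi$ for the Euler
characteristic with compact supports, which is additive on constructible sets.
We use the standard facts that $\chi(W)=\chi(W^T)$ for a torus $T$, and
$\chi(W)\equiv\chi(W^P)\pmod\ell$ for a finite $\ell$-group $P$.
An element $f\in\Z[[C]]$ is {\bf rational} if $gf\in\Z[C]$ for some $g\in\Z[C]$
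with constant term $1$.

A {\bf family} is a set $\cF$ of subvarieties of one dimension whose members of
each degree form a constructible subset of the Chow variety. It is {\bf bounded}
if these degrees are bounded. If $\cF_\lambda$ is the set of members of class
$\lambda$, put
$$
E[\cF]=\prod_\lambda(1-e_\lambda)^{-\chi(\cF_\lambda)}.
$$
This is multiplicative on disjoint unions, and the product is finite for a
bounded family.

\begin{lemma}\label{product}
Let a torus $T$, possibly trivial, act linearly on $X$, and let $\cF$ be the
family of invariant $p$-dimensional subvarieties. Then $E_p(X)=E[\cF]$.
\end{lemma}
\pf We have $\chi({\cal C}_\lambda)=\chi({\cal C}_\lambda^T)$. The components of
an invariant cycle are invariant, since $T$ is connected. So addition of cycles is
a constructible bijection onto ${\cal C}_\lambda^T$ from the disjoint union of the
sets $\prod_\mu{\rm Sym}^{n_\mu}\cF_\mu$ with $\sum n_\mu\mu=\lambda$. Now apply
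Macdonald's formula $\sum_n\chi({\rm Sym}^nW)t^n=(1-t)^{-\chi(W)}$ \cite{M}. \qed

To prove irrationality we work modulo torsion. Let $\Lambda$ be a lattice with a
linear form called the degree, and let $K$ be $\Q$ or ${\bf F}_\ell$. The series
$f=\sum a_\lambda e_\lambda$ over $K$ with finitely many terms below any given
degree form an integral domain containing $K[\Lambda]$. We call $f$
{\bf algebraic} if it is a root of a nonzero polynomial over $K[\Lambda]$, and
{\bf transcendental} otherwise. Rational series are algebraic. An algebraic
series with integer coefficients remains algebraic modulo $\ell$, because we may
divide its equation by the content.

For a linear form $\omega$ that is nonnegative on the support of $f$, let
$f_\omega$ be the sum of the terms with $\omega(\lambda)=0$. For a linear form
$\delta:\Lambda\to\Z$, let $\partial_\delta$ be the derivation
$e_\lambda\mapsto\delta(\lambda)e_\lambda$.

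\begin{lemma}\label{alg}
Let $f$ be algebraic.
\begin{enumerate}
\item[(i)] The series $f_\omega$ are algebraic, and only finitely many of them
are distinct.
\item[(ii)] Let $\varphi:\Lambda\to\Lambda'$ be linear and compatible with the
degrees, and put $\varphi_*e_\lambda=e_{\varphi(\lambda)}$. Then $\varphi_*f$ is
algebraic. It is a quotient of Laurent polynomials if $f$ is one. An injective
$\varphi$ also preserves transcendence.
\item[(iii)] If $K={\bf F}_\ell$, then $\partial_\delta f$ is algebraic.
\end{enumerate}
\end{lemma}
\pf Let $\Phi(U)=\sum c_{\lambda,i}\,e_\lambda U^i$ be an equation for $f$ of
least degree in $U$.

(i) Let $\Phi_\omega$ be the sum of the terms of $\Phi$ on which
$\omega(\lambda)$ is smallest. Then $\Phi_\omega(f_\omega)=0$. There are finitely
many polynomials $\Phi_\omega$, and each has finitely many roots.

(ii) For injective $\varphi$ only the last claim needs proof, and it follows by
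splitting an equation along the cosets of $\Lambda$ in $\Lambda'$. It remains to
treat the quotient by a primitive vector $v$ of degree zero. Divide $\Phi$ by the
largest power of $e_v-1$ that divides all its coefficients. The result is still
an equation for $f$, and its image under $\varphi_*$ is nonzero.

(iii) Suppose $\Phi=\sum a_iU^{\ell i}$. Write $a_i=\sum_c e_c\,b_{ic}^{\,\ell}$,
where $c$ runs over representatives of $\Lambda/\ell\Lambda$. The summands of
$\sum_ce_c(\sum_ib_{ic}f^i)^\ell=0$ have disjoint supports, so each vanishes.
This contradicts minimality. Hence $\Phi'\ne0$, so $\Phi'(f)\neq0$, and
$\partial_\delta f=-(\partial_\delta\Phi)(f)/\Phi'(f)$. \qed

We shall also use invariants other than the homology class. A {\bf grading} of
$\cF$ is a constructible function $\cF\to\Lambda$ such that some linear form on
$\Lambda$ is positive on $\cF$ and is bounded only on bounded subfamilies. Define
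$\cF_\lambda$ and $E[\cF]$ as before. If a linear form $\omega$ is nonnegative on
$\cF$, the subfamily where $\omega=0$ is called a {\bf face}. Its series is
$E[\cF]_\omega$.

\begin{definition}
A graded family $\cF$ is {\bf $\ell$-tame} if, for every $\delta:\Lambda\to\Z$,
the reduction modulo $\ell$ of
$$
L_\delta[\cF]=\frac{\partial_\delta E[\cF]}{E[\cF]}
=\sum_\lambda\chi(\cF_\lambda)\,\delta(\lambda)\,\frac{e_\lambda}{1-e_\lambda}
$$
is algebraic over ${\bf F}_\ell[\Lambda]$.
\end{definition}

The definition and Lemma~\ref{alg} give at once:

\begin{lemma}\label{tame}
\begin{enumerate}
\item[(a)] If $E[\cF]$ is algebraic, then $\cF$ is $\ell$-tame for every prime
$\ell$. In particular this holds for bounded families.
\item[(b)] If two of $\cF'$, $\cF''$, $\cF'\sqcup\cF''$ are $\ell$-tame, so is the
third.
\item[(c)] A face of an $\ell$-tame family is $\ell$-tame.
\item[(d)] An $\ell$-tame family stays $\ell$-tame for any grading that is a
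linear function of the given one.
\item[(e)] The property depends only on the residues of $\chi(\cF_\lambda)$
modulo $\ell$ for $\lambda\notin\ell\Lambda$.
\end{enumerate}
\end{lemma}

\section{Varieties with a Torus Action}

In this section a torus $T$ acts linearly on $X$. Let ${\cal O}_\lambda$ be the
set of $p$-dimensional orbit closures of class $\lambda$. Finite generation of a
Cox ring is understood to include that of the divisor class group.

\begin{theorem}\label{main}
Suppose that $\dim X_{<p}\le p+1$. Let $\nu_j:Y_j\to X$ be the normalizations of
the $(p+1)$-dimensional components of $X_{<p}$. Then
\begin{equation}\label{new}
E_p(X)=R\cdot\prod_\lambda(1-e_\lambda)^{-\chi({\cal O}_\lambda)}\cdot
\prod_j\nu_{j*}E_p(Y_j),
\end{equation}
where both products are finite and $R$ is a finite product of factors
$(1-e_\lambda)^{\pm1}$. If the $Y_j$ have finitely generated Cox rings, then
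$E_p(X)$ is rational.

If $\dim X_{<p}\le p$, then $R=\prod(1-e_{[V]})^{-1}$, where $V$ runs over the
$p$-dimensional components of $X_{<p}$, and $E_p(X)$ is always rational.
\end{theorem}
\pf An invariant $p$-dimensional subvariety either is an orbit closure or lies in
$X_{<p}$, and not both. The orbit closures form a bounded family. Indeed, choose
coordinates on the ambient space that diagonalize $T$. Two points with the same
nonzero coordinates have orbits that differ by a diagonal matrix, and so have the
same degree.

Apply Lemma~\ref{product} to $X_{<p}$, once with $T$ and once with the trivial
torus. It follows that the invariant subvarieties of $X_{<p}$ have the same
series as the family of all its $p$-dimensional subvarieties. Choose a closed set
$B\subset X_{<p}$ of dimension at most $p$ outside which
$\nu:\coprod Y_j\to X_{<p}$ is an isomorphism. The $p$-dimensional subvarieties
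not in $B$ correspond to the prime divisors not in $\nu^{-1}B$. This proves
(\ref{new}) with
$$
R=\prod_{V\subset B}(1-e_{[V]})^{-1}\prod_{D\subset\nu^{-1}B}(1-e_{\nu_*[D]}),
$$
where $V$ and $D$ run over the $p$-dimensional components.

Suppose that $Y_j$ has a finitely generated Cox ring. Its effective Weil divisors
of a given degree form finitely many complete linear systems, so
$$
E_p(Y_j)=\sum_{D\in{\rm Cl}(Y_j)}h^0(D)\,e_{[D]}.
$$
This is a Hilbert series of the Cox ring. By the Hilbert--Serre theorem it is a
polynomial divided by $\prod(1-e_{[D_i]})$, where the $D_i$ are the divisors of
nonconstant homogeneous generators. \qed

\noindent{\bf Remark:} Suppose a component of $X_{<p}$ has dimension greater than
$p$, with general orbits of dimension $r<p$. The $(p-r)$-dimensional subvarieties
of a rational quotient of this component give infinitely many invariant
$p$-dimensional subvarieties. So the hypothesis of (\ref{old}) implies
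$\dim X_{<p}\le p$, and (\ref{old}) is a special case of (\ref{new}).

\medskip
For an invariant subvariety $Y$, let $r(Y)$ be the dimension of a general orbit
and $c(Y)=\dim Y-r(Y)$ the complexity. Let $S_Y$ be the identity component of the
kernel of the action on $Y$, so that $r(Y)=\dim T-\dim S_Y$.

\begin{lemma}\label{quot}
Let $X$ be irreducible and $Y\subset X$ invariant. Then $c(Y)\le c(X)$. If
equality holds, $Y$ is a good quotient by $S_Y$ of an open subset of $X$.
\end{lemma}
\pf Put $S=S_Y$. It acts on the affine cone over $Y$ through one character,
which we make trivial by twisting the linearization. The $S$-invariants of the
homogeneous coordinate ring of $X$ then map onto the coordinate ring of $Y$. So
$Y$ embeds in the irreducible variety $X^{ss}/\!\!/S$. A general $S$-orbit in $X$
has dimension $r(X)-r(Y)$. Hence
$$
\dim Y\le\dim X^{ss}/\!\!/S\le\dim X-r(X)+r(Y),
$$
and equality forces $Y=X^{ss}/\!\!/S$. \qed

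\begin{theorem}\label{two}
Let $X$ be a normal projective variety of dimension $n$ with $c(X)\le2$.
\begin{enumerate}
\item[(i)] If the Cox ring of $X$ is finitely generated, then $E_p(X)$ is
rational for every $p$.
\item[(ii)] Let $X$ be smooth, and work modulo torsion. All the series $E_p(X)$
are quotients of Laurent polynomials if and only if $E_{n-1}(X)$ is one.
\end{enumerate}
\end{theorem}
\pf A component $Y$ of $X_{<p}$ has $r(Y)\le p-1$ and $c(Y)\le2$. Hence
Theorem~\ref{main} applies, and we need only consider the components with
$r(Y)=p-1$ and $c(Y)=c(X)=2$.

(i) By Lemma~\ref{quot}, $Y$ is a good quotient of an open subset of $X$, so it
is normal. B\"aker \cite[Theorem 1.1]{B} proved that a good quotient, by a
reductive group, of an open subset of a normal variety with finitely generated
Cox ring again has a finitely generated Cox ring, provided its invertible
functions are constant. This applies to $Y$, which is projective.

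(ii) Put $S=S_Y$. Since $X^S\subset X_{<p}$, the variety $Y$ is a component of
$X^S$ and is smooth. Its codimension is the dimension of a general $S$-orbit.
Therefore the weights of $S$ on its normal spaces are linearly independent, and
they are all positive on some one-parameter subgroup. By \cite{BB} there are an
open set $U\supset Y$ and an $S$-invariant affine space bundle $q:U\to Y$ whose
fibres are isomorphic to the normal spaces. Each fibre has a dense $S$-orbit.

Thus, with finitely many exceptions, the $S$-invariant prime divisors of $X$ are
the closures of the sets $q^{-1}D$, with $D$ a prime divisor of $Y$. Restriction
to $Y$ takes the class of this closure to $[D]$. By Lemma~\ref{product}, $E_p(Y)$
is obtained by multiplying $E_{n-1}(X)$ by finitely many factors $1-e_\lambda$
and applying the restriction map. Now use Lemma~\ref{alg}(ii), first for this map
and then for $\nu_*$ in (\ref{new}). \qed

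\section{Grassmannians}

Let $G(k,n)$ be the Grassmannian of $k$-planes in $\C^n$, with the action of the
diagonal torus $T$.

\begin{theorem}\label{grass}
There is an integer $p_0$ such that, for every $p\ge p_0$, the series
$E_p(G(k,n))$ is transcendental whenever $\min(k,n-k)\ge2$ and
$\max(k,n-k)\ge p-2$.
\end{theorem}

The invariant $N$-dimensional subvarieties of $G(2,N)$ are essentially curves in
the spaces $M_{0,n}$. We first show that such curves have a transcendental series
when their classes are recorded with the marked points labelled. The homology of
$G(2,N)$ forgets the labels. We recover them by working modulo $\ell$, where a
Sylow subgroup of the symmetric group gathers the points into clusters of
different sizes.

For a finite set $A$, let $\cY(A)$ be the family of four-dimensional
$\PGL_2$-invariant subvarieties of $(\PP^1)^A$. The {\bf parts} of $Y\in\cY(A)$
are the classes of indices whose coordinates agree on $Y$. They form a partition
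$\pi$ of $A$ with at least four parts, and $Y$ is determined by $\pi$ and an
irreducible curve in $M_{0,\pi}$. Let $\cY^\circ(A)$ be the subfamily where all
parts are singletons. For $I\subset A$ with $|I|=4$, let $d_I(Y)\ge0$ be the
degree of the projection $Y\to(\PP^1)^I$. When $I$ meets four parts, this is the
degree of the corresponding cross-ratio on the curve.

Let the diagonal torus of ${\rm GL}_2$ act on $\C^2$ with weights $x,y$. Let
$h_i$ be the equivariant first Chern class of the tautological quotient bundle on
the $i$-th factor $\PP^1$. Then $h_i-y$ and $h_i-x$ are the classes of the two
fixed points, which we call $\infty$ and $0$. Their product is zero, so
$\epsilon_i=(h_i-y)/(x-y)$ is idempotent. For $S\subset A$ put
$$
\epsilon_S=\prod_{i\in S}\epsilon_i\prod_{i\notin S}(1-\epsilon_i),
\qquad m_S(Y)=(x-y)^4\int_Y\epsilon_S .
$$
This is an integer. Indeed, $h_i-x$ and $h_i-y$ come from the torus of $\PGL_2$,
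so the integral over $Y$ of a product of $|A|$ of them lies in
$\Z\,(x-y)^{|A|-4}$. Being an intersection number, $m_S$ is locally constant in
families.

Let $\cZ_N$ be the family of invariant $N$-dimensional subvarieties of $G(2,N)$
on which no coordinate of $\C^N$ vanishes identically, graded by homology.
Represent a plane by a $2\times N$ matrix and take the lines spanned by the
columns. This identifies $\cZ_N$ with $\cY(\{1,\dots,N\})$.

\begin{lemma}\label{class}
Let $Y\in\cY(A)$.
\begin{enumerate}
\item[(i)] We have $m_S(Y)=0$ unless $S$ is a union of parts. For such $S$,
$m_S(Y)$ is unchanged when repeated coordinates are deleted.
\item[(ii)] $d_I(Y)=\sum_{S\supset I}m_S(Y)$.
\item[(iii)] Let $Y\in\cY^\circ(A)$ and $a\in A$. Putting the point $a$ at
$\infty$, regard the curve of $Y$ as a curve in
$\PP(\C^{A\setminus a}/\C(1,\dots,1))$. Its degree is $-m_{\{a\}}(Y)$.
\item[(iv)] If $Y$ corresponds to $Z\in\cZ_N$, then
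$b_j=\sum_{|S|=j}m_S(Y)$ is a linear function of $[Z]\in H_{2N}(G(2,N),\Z)$.
\end{enumerate}
\end{lemma}
\pf (i) If $i$ and $j$ lie in one part, then $\epsilon_i=\epsilon_j$ on $Y$.

(ii) We have $d_I=\int_Y\prod_{i\in I}(h_i-y)$ and
$\prod_{i\in I}\epsilon_i=\sum_{S\supset I}\epsilon_S$.

(iii) Let $n=|A|$ and let $d$ be the degree in question. By homogeneity, the
divisor where the $a$-th coordinate is $\infty$ cuts $Y$ in a reduced irreducible
threefold. In the chart $\C^{A\setminus a}$, which has weight $y-x$, this
threefold is a cone of degree $d$ and codimension $n-4$. Its class restricts to
$d(y-x)^{n-4}$ at the origin. Hence
$m_{\{a\}}=(x-y)^{4-n}(-1)^{n-1}d\,(y-x)^{n-4}=-d$.

(iv) The closure in $(\C^2)^N$ of the set of matrices representing points of $Z$
is the birational image of the sum of the $N$ tautological line bundles over $Y$.
Its ${\rm GL}_2$-equivariant class is therefore $\int_Y\prod h_i$, a symmetric
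polynomial of degree $N-4$ in $x,y$. In degrees up to $N-2$, the symmetric
polynomials map isomorphically to the cohomology of $G(2,N)$, and this one maps
to $[Z]$. Since $h_i=x\epsilon_i+y(1-\epsilon_i)$, we get
$$
(x-y)^4\,[Z]=\sum_j b_j\,x^jy^{N-j}.
$$
\qed

We grade $\cY(A)$ by the vector $m(Y)=(m_S(Y))_{S\subset A}$. This is a grading
by (ii), because $24\sum_Id_I$ is the degree of $Y$ in the Segre embedding.

\begin{proposition}\label{wild}
There are integers $n_0$ and $\beta\neq0$ such that, for every prime
$\ell\nmid\beta$, the family $\cY(\{1,\dots,n\})$ fails to be $\ell$-tame for some
$n$ with $4\le n\le n_0$.
\end{proposition}
\pf {\em Step 1: a surface.} Take eight general points of $\PP^2(\Q)$. The pencil
of cubics through them has only irreducible members, and its nine base points
$q_1,\dots,q_9$ are distinct and rational. Their blow-up $\Sigma$ is an elliptic
surface of Mordell--Weil rank eight. Its sections give infinitely many
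$(-1)$-curves.

{\em Step 2: a rigid configuration.} Let $v_0,\dots,v_3$ be the standard basis of
$\Q^4$. Start with the seven points $v_0,\dots,v_3$, $v_0+v_1$, $v_0+v_2$,
$v_0+v_3$ of $\PP^3(\Q)$. Repeatedly adjoin the intersection point of two distinct
lines, each spanned by two points already present.

Every rational point can be reached in this way. For $1\le i<j\le3$ we reach
$v_0+v_i+v_j$, and hence a projective frame of the plane
$\langle v_0,v_i,v_j\rangle$. The classical net construction of M\"obius then
gives all rational points of that plane. Finally, a point $(a_0:a_1:a_2:a_3)$ with
$a_1a_2a_3\ne0$ lies on the line from $v_3$ to $(a_0:a_1:a_2:0)$ and on the line
from $v_2$ to $(a_0:a_1:0:a_3)$.

Fix a representative vector for each point $\gamma$, and let
$l_\gamma(u)=\gamma_1u_1+\gamma_2u_2+\gamma_3u_3$. Choose a finite set $\Gamma$
built in this way which contains $(1:1:1:1)$ and, for each $k$, two points
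$\gamma_k',\gamma_k''$ whose forms $l_{\gamma_k'},l_{\gamma_k''}$ are independent
and vanish at $q_k$. Let $\Omega\subset(\PP^3)^\vee$ be the set of linear forms
$\phi$, up to scale, that vanish at no point of $\Gamma$.

The set $\Omega$ is the complement of a real arrangement of planes. By
Zaslavsky's theorem \cite{Z}, $|\chi(\Omega)|$ is the number of bounded real
regions when one of the planes is put at infinity. Five of the planes are in
general position. With one of these at infinity, the other four bound a
tetrahedron. So $\beta=\chi(\Omega)$ is not zero. Put $A=\Gamma\cup\{\infty\}$ and
$n_0=|A|$.

{\em Step 3: a face.} Let ${\cal U}$ be the face of $\cY^\circ(A)$ on which
$d_{J\cup\{\infty\}}=0$ for all collinear triples $J\subset\Gamma$. Let
${\cal U}'$ be obtained by removing the bounded family of members with
$m_{\{\infty\}}=-1$, whose curves are lines.

Let $Y\in{\cal U}'$, and let $F$ be the function field of its curve. Put the
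marked point $\infty$ at $\infty$ and the marked point $v_0$ at $0$. The curve is
then given by distinct elements $z_\gamma\in F$, up to a common factor, with
$z_{v_0}=0$. The equations of the face say that the distinct points
$(1:z_\gamma)$ of the complex projective space $\PP(\C\oplus F)$ are collinear
whenever the $\gamma$ are. By the construction of $\Gamma$, they all lie in the
span of the four points indexed by $v_0,\dots,v_3$. These four are independent,
because the curve is not a line.

Hence some injective linear map $\C^4\to\C\oplus F$ induces
$\gamma\mapsto(1:z_\gamma)$ on the first seven points. By induction it does so on
all of $\Gamma$, since it takes distinct lines to distinct lines. It is unique up
to a scalar, since $\Gamma$ contains a frame. As $z_{v_0}=0$, we obtain
\begin{equation}\label{zz}
z_\gamma=l_\gamma(u)/\phi(\gamma),
\end{equation}
with $\phi\in\Omega$ and with $u_1,u_2,u_3\in F$ linearly independent over $\C$.
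Thus the curve of $Y$ is the image of an irreducible plane curve $D$ of degree at
least two under the linear embedding (\ref{zz}).

Conversely, every such pair $(\phi,D)$ gives a member of ${\cal U}'$. The
$z_\gamma$ are distinct because $\gamma/\phi(\gamma)-\gamma'/\phi(\gamma')$ is a
nonzero vector in $\ker\phi$, hence not a multiple of $v_0$, and $D$ lies on no
line. We therefore have a constructible bijection
${\cal U}'\cong\Omega\times{\cal D}$, where ${\cal D}$ is the family of
irreducible plane curves of degree at least two.

{\em Step 4: conclusion.} By Lemma~\ref{class}(iii) and (\ref{zz}),
$$
\deg D=-m_{\{\infty\}},\qquad
\deg D-{\rm mult}_{q_k}D=d_{\{\infty,v_0,\gamma_k',\gamma_k''\}}.
$$
So the class in ${\rm Pic}\,\Sigma$ of the strict transform of $D$ is a linear
function of $m(Y)$, and it is a grading.

Suppose that $\cY^\circ(A)$ is $\ell$-tame, with $\ell\nmid\beta$. By
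Lemma~\ref{tame}, so is ${\cal U}'$ with this grading. Taking for $\delta$ the
intersection with $-K_\Sigma$, we find that $f=\beta\,L_\delta[{\cal D}]$ is
algebraic modulo $\ell$. Let $D_0$ be one of the infinitely many $(-1)$-curves
coming from ${\cal D}$, and let $M$ be ample on $\Sigma$. The intersection $\omega$
with $M+(M\cdot D_0)D_0$ is zero on $D_0$ and positive on all other irreducible
curves. Hence $f_\omega=\beta\,e_{[D_0]}/(1-e_{[D_0]})$. These series are distinct
modulo $\ell$, contradicting Lemma~\ref{alg}(i).

Now take the least $n\le n_0$ for which $\cY^\circ(\{1,\dots,n\})$ is not
$\ell$-tame. The family $\cY(\{1,\dots,n\})$ is the disjoint union of the families
$\cY^\circ(\pi)$ over the partitions $\pi$ of $\{1,\dots,n\}$. By minimality and
Lemmas~\ref{class}(i) and \ref{tame}(d), exactly one of these fails to be
$\ell$-tame. Lemma~\ref{tame}(b) finishes the proof. \qed

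For the next proposition we need the following consequence of a theorem of
Haution \cite[\S1.1]{H}: {\em if a finite abelian $\ell$-group acts without fixed
points on a projective variety, then all Chern numbers of an equivariant vector
bundle on it are divisible by $\ell$.} The variety may be singular.

\begin{proposition}\label{sylow}
Let $\ell$ be an odd prime, let $n\ge4$, and let $N$ have at least $2n$ nonzero
digits in base $\ell$. If $\cZ_N$ is $\ell$-tame, then so is $\cY(\{1,\dots,n\})$.
\end{proposition}
\pf Write $N=\sum c_a\ell^a$ with $0\le c_a<\ell$. Let $P$ be a Sylow
$\ell$-subgroup of the symmetric group on $\{1,\dots,N\}$. It has $c_a$ orbits of
size $\ell^a$, which we call {\em blocks}, and it is the product of iterated
wreath products acting on them. Each block with more than one element is divided
into $\ell$ {\em sub-blocks} of equal size. The group $P$ contains an element
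supported on the block that permutes the sub-blocks cyclically. For each sub-block
it also contains a subgroup supported on it and transitive on it.

We identify $Z\in\cZ_N$ with the corresponding $Y$. The group $P$ acts on $\cZ_N$
and preserves homology classes. Let $\cZ'$ consist of the $P$-invariant members
for which every sub-block lies in a single part.

{\em Step 1: $\cZ'$ is $\ell$-tame.} We have
$\chi((\cZ_N)_\lambda)\equiv\chi((\cZ_N)_\lambda^P)\pmod\ell$. By
Lemma~\ref{tame}(e), it is enough to show that a $P$-invariant $Z\notin\cZ'$ has
class divisible by $\ell$.

Let $\pi$ be the set of parts of $Z$. Some sub-block is not contained in a part.
By invariance, the same is true of three sub-blocks $B_1,B_2,B_3$ of one block.
Choose $g_j\in P$ supported on $B_j$ and moving some part. A part moved by $g_j$
must lie inside $B_j$. So the abelian group $H=\langle g_1,g_2,g_3\rangle$ acts on
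$\pi$ through a product $\overline H$ of three nontrivial cyclic $\ell$-groups.

Let $\Delta$ be the smooth projective model of the curve of $Z$ in $M_{0,\pi}$.
The kernel of $\overline H\to{\rm Aut}\,\Delta$ fixes a point of $M_{0,\pi}$, so it
embeds in $\PGL_2(\C)$. Having odd order, it is cyclic. Since $\overline H$ cannot
be generated by two elements, its image in ${\rm Aut}\,\Delta$ is not cyclic.
Therefore $H$ has no fixed point on $\Delta$. It follows that $H$ has no fixed
point on the closure of the graph of $Z\dashrightarrow\Delta$, which maps
birationally to $Z$. By Haution's theorem, all Chern numbers of the tautological
bundle on $Z$ are divisible by $\ell$. The Chern classes of this bundle generate
$H^*(G(2,N),\Z)$, so $[Z]$ is divisible by $\ell$.

{\em Step 2: the blocks do not split.} For $Z\in\cZ'$, each block either lies in a
part or {\em splits}, meaning that its sub-blocks are parts. Indeed, a part that
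contains a sub-block and some further element is preserved by a cyclic
permutation of the sub-blocks of that block, because $\ell$ is prime.

Let $\cZ^{(a)}\subset\cZ'$ consist of the members with no part of size
$1,\ell,\dots,\ell^{a-1}$, so that $\cZ^{(0)}=\cZ'$. For $Z\in\cZ^{(a)}$, no block
of size at most $\ell^a$ splits. Hence every part of size less than $\ell^a$ is a
union of blocks of size less than $\ell^a$. All such blocks together have fewer
than $\ell^a$ elements. Consequently, a union of parts with exactly $\ell^a$
elements is a single part. By Lemma~\ref{class}(i) and (iii), $-b_{\ell^a}\ge0$ on
$\cZ^{(a)}$, with equality exactly on $\cZ^{(a+1)}$.

By Lemma~\ref{class}(iv), $\cZ^{(a+1)}$ is thus a face of $\cZ^{(a)}$. After
finitely many steps we reach an $\ell$-tame family $\cZ''$. It consists of all
$Z\in\cZ_N$ for which every part is a union of at least two blocks. (Such a $Z$ is
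automatically $P$-invariant, and none of its parts has size a power of $\ell$.)

{\em Step 3: labelled clusters.} Partition $\{1,\dots,N\}$ into sets
$N_1,\dots,N_n$, each a union of at least two blocks, with blocks of equal size
placed in the same set. If $S$ is a union of blocks, the digits of $|S|$ determine
all the numbers $|S\cap N_i|$. Let $\omega$ be the sum of the $d_I$ over the
four-element sets $I$ that meet some $N_i$ in at least two elements. By
Lemma~\ref{class}(i) and (ii), on $\cZ''$ the function $\omega$ is a fixed linear
combination of the $b_j$.

We have $\omega\ge0$, and $\omega(Y)=0$ if every $N_i$ lies in a part. Conversely,
suppose that two indices in $N_i$ belong to different parts. Their coordinates are
algebraically independent on $Y$, by $\PGL_2$-invariance. They extend to a
transcendence basis $I$ of four coordinates, and $d_I>0$.

So the face $\omega=0$ of $\cZ''$ is exactly the diagonal image of
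$\cY(\{1,\dots,n\})$. The sums $\sum_{i\in S}|N_i|$ for $S\subset\{1,\dots,n\}$
are distinct. Hence on this face the grading of $\cY(\{1,\dots,n\})$ is given by
$m_S=b_{\sum_{i\in S}|N_i|}$. Lemma~\ref{tame}(c) and (d) complete the proof. \qed

One more lemma allows us to pass to arbitrary $G(k,n)$.

\begin{lemma}\label{chern}
Let $Z$ be an invariant $p$-dimensional subvariety of a manifold of flags in
$\C^n$, and let $M$ be an ample class. Let $V$ be a tautological subbundle of rank
$k$, and put $Q=\C^n/V$. Suppose that exactly $a$ coordinate vectors lie in all
the fibres $V_z$, $z\in Z$, and that exactly $a'$ coordinate hyperplanes contain
all of them. Then $\int_Zc_r(Q)M^{p-r}$ is positive for $0\le r\le n-k-a'$ and
zero for larger $r$. The same holds for $c_r(V^\vee)$ with the bound $k-a$.
(The integrals are read as zero for $r>p$.)
\end{lemma}
\pf The two statements are dual. Deleting the $a'$ coordinates changes $Q|_Z$ by a
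trivial summand, so we may assume $a'=0$. The union of the $V_z$ is closed,
irreducible and $T$-invariant, and it lies in no coordinate hyperplane. Hence it
is $\C^n$. So for $r\le n-k$ and any subspace $W$ of dimension $n-k-r+1$, the
locus $\{z:V_z\cap W\neq0\}$ is nonempty. For general $W$ it has pure codimension
$r$ and represents $c_r(Q)$, by Kleiman's transversality theorem. For $r>n-k$ the
class $c_r(Q)$ is zero. \qed

\noindent{\bf Proof of Theorem~\ref{grass}: }
Choose two distinct odd primes not dividing $\beta$. Senge and Straus \cite{SS}
proved that only finitely many positive integers have digit sums below a given
bound in two coprime bases. So there is a $p_0$ such that each $p\ge p_0$ has at
least $2n_0$ nonzero digits in base $\ell$, for $\ell$ one of our two primes. By
Propositions~\ref{wild} and \ref{sylow}, $\cZ_p$ is not $\ell$-tame. By
Lemma~\ref{tame}(a), $E[\cZ_p]$ is transcendental.

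Fix such a $p$. Let ${\cal E}(j,m)$ be the family of invariant $p$-dimensional
subvarieties of $G(j,m)$ with $a=a'=0$ in the notation of Lemma~\ref{chern}. Then
${\cal E}(2,p)=\cZ_p$, since $\dim G(1,p-1)<p$. Let $m_0\le p$ be the least integer
for which $E[{\cal E}(2,m_0)]$ is transcendental.

By duality we may assume $k\ge2$ and $n-k\ge p-2$. Each invariant $p$-dimensional
subvariety of $G(k,n)$ belongs to ${\cal E}(j,m)$ in a unique coordinate
sub-Grassmannian $G(j,m)$. There are $\binom nm\binom{n-m}{k-j}$ sub-Grassmannians
of this type, and they all induce the same injective map on homology. Let
$\omega$ be the pairing with
$$
c_3(V^\vee)M^{p-3}+c_{m_0-1}(Q)M^{p-m_0+1}.
$$
By Lemma~\ref{chern} it defines the face where $j\le2$ and $m-j\le m_0-2$. The case
$j=1$ does not occur there, because $m_0-2<p$. Therefore
$$
E_p(G(k,n))_\omega=\prod_{m\le m_0}E[{\cal E}(2,m)]^{\binom nm\binom{n-m}{k-2}}.
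$$
The factors with $m<m_0$ are algebraic. The factor with $m=m_0$ has a positive
exponent, since $n-m_0\ge k-2\geq 0$. So the product is transcendental, and by
Lemma~\ref{alg}(i) so is $E_p(G(k,n))$. \qed

\section{Some Examples}

\noindent{\bf I) Cycles of dimension at most five on Grassmannians}

For $X=G(k,n)$, the set $X_{<p}$ is the union of the products $\prod G(k_i,n_i)$
given by partitions of the coordinates with $\sum(n_i-1)\le p-1$. For $p\le4$
these have dimension at most $p$. By Theorem~\ref{main}, $E_p$ is then a finite
product of powers of the $1-e_\lambda$.

For $p=5$, the only components of dimension greater than five are copies of
$G(2,5)$ and $G(3,5)$. They have dimension six, and their Cox rings have Hilbert
series $(1+3t+t^2)/(1-t)^7$. Let $s$ and $t$ be the monomials of the classes of
their respective hyperplane sections. Up to a finite product of powers of the
$1-e_\lambda$, the series $E_5(G(k,n))$ equals
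$$
(1+3s+s^2)^{\binom n5\binom{n-5}{k-2}}\,(1+3t+t^2)^{\binom n5\binom{n-5}{k-3}}.
$$

\noindent{\bf II) Complete flag manifolds}

Let $X$ be a manifold of flags in $\C^n$ whose two largest subspaces $V\subset V'$
have dimensions $k$ and $k+1$. Let $f:X\to X'$ be the map that forgets $V'$. We
claim that if $E_p(X)$ is algebraic, then so is $E_p(X')$.

Let $\cF_{a,b}$ be the family of invariant $p$-dimensional $Z\subset X$ for which
exactly $a$ coordinate vectors lie in all $V_z$, and exactly $b$ lie in all
$V'_z$. Define $\cF'_a$ on $X'$ in the same way. By Lemma~\ref{chern}, the union of
the $\cF_{a,b}$ with $a\ge a_0$ and $b\ge b_0$ is a face. By
Lemma~\ref{alg}(i) and inclusion--exclusion, every $E[\cF_{a,b}]$ is algebraic.

Suppose a coordinate vector $v$ lies in all $V'_z$ but not in all $V_z$. Then
$V'_z=V_z+\C v$ for general $z$, so $Z$ maps birationally onto a member $Z'$ of
$\cF'_a$. Conversely, each $Z'\in\cF'_a$ and each of the $n-a$ coordinate vectors
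that do not lie in all its $V_z$ give one such $Z$. Counting the pairs $(Z,v)$, we
get
$$
E[\cF'_a]^{\,n-a}=\prod_{b>a}f_*E[\cF_{a,b}]^{\,b-a}.
$$
The claim follows from Lemma~\ref{alg}(ii).

Starting from the complete flag manifold of $\C^n$, repeated use of the claim
leads to the flags $V_1\subset V_2$. Dualizing and using it once more leads to
$G(n-2,n)$. By Theorem~\ref{grass}, {\em the series $E_p$ of the complete flag
manifold of $\C^n$ is transcendental for $n\ge p\ge p_0$.}

\medskip
\noindent{\bf III) A Fano threefold}

Let $f:X\to Y=(\PP^1)^3$ be the double cover branched along a very general surface
$B$ of degree $(2,2,2)$. It is a smooth Fano threefold, so its Cox ring is finitely
generated \cite{BCHM}. For the trivial torus, $c(X)=3$ and $\dim X_{<1}=3$. We
show that {\em $E_1(X)$ is transcendental}. Hence the bounds in
Theorems~\ref{main} and \ref{two}(i) cannot be raised.

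Let $\rho$ be the image of $E_1(B)$ under $H_2(B,\Z)\to H_2(Y,\Z)$. A cycle fixed
by the covering involution is uniquely the sum of a cycle on the ramification
surface and the pull-back of a cycle on $Y$ with no component in $B$. The map
$f_*f^*$ is multiplication by $2$. Modulo $2$, Euler characteristics can be
computed on fixed cycles, and the substitution $e_\lambda\mapsto e_{2\lambda}$ is
squaring. Therefore
$$
f_*E_1(X)\equiv\rho\cdot\bigl(E_1(Y)/\rho\bigr)^2=E_1(Y)^2/\rho\pmod 2 .
$$
The series $E_1(Y)$ is rational by (\ref{old}). If $E_1(X)$ were algebraic, then
$\rho$ would be algebraic modulo $2$, by Lemma~\ref{alg}(ii).

The surface $B$ is a K3 surface. By the Noether--Lefschetz theorem,
${\rm Pic}\,B={\rm Pic}\,Y=\Z^3$, with $(a,b,c)^2=4(ab+bc+ca)$. This form is
nondegenerate, so ${\rm Pic}\,B$ injects into $H_2(Y,\Z)$. It does not take the
value $-2$, so every effective class is nef. The conic $ab+bc+ca=0$ has infinitely
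many rational points, and these give infinitely many primitive effective classes
$F$ with $F^2=0$. Each $F$ defines an elliptic pencil, so $h^0(mF)=m+1$.

Let $\omega$ be the intersection with $F$. By the Hodge index theorem, it vanishes
on an effective class only if that class is a multiple of $F$. Hence
$\rho_\omega=(1-e_F)^{-2}$. These series are distinct modulo $2$, which
contradicts Lemma~\ref{alg}(i).

\end{document}
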